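# A short proof of the Bökstedt–Ottosen theorem on string cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bökstedt and Ottosen constructed spectral sequences converging to the mod $p$ cohomology of a free loop space and of its circle homotopy orbits, with non-abelian derived functors as $E_2$-terms. We give a short proof of their theorem, at all primes and under the original hypotheses. The failure of convergence is measured by one cochain complex. In the equivariant case its cohomology is 2-periodic by the Gysin sequence, and vanishes in negative degrees by a count of Betti numbers. Hence it is zero. We also give short proofs of their two collapse theorems.

## 1. Statement and background

Fix a prime $p$ and let $k=\mathbb F_p$. All (co)homology has coefficients in $k$. *Finite type* means that each homology group is finite-dimensional. Write $C^*$ for normalized singular cochains, $\Lambda Y$ for the free loop space, $\mathbb T$ for the circle group, and $\Lambda Y_{h\mathbb T}=E\mathbb T\times_{\mathbb T}\Lambda Y$. Simplicial sets are realized before loops are taken. The simplicial models in [BO05] are naturally weakly equivalent to these and give the same spectral sequences.

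An object of the category $\mathcal F$ of [BO05] is a non-negatively graded, graded commutative $k$-algebra $A$, with $x^p=x$ on $A^0$, together with two linear operations:

- $\lambda:A^n\to A^{p(n-1)+1}$ satisfies $\lambda(xy)=\lambda(x)y^p+x^p\lambda(y)$. It is the identity on $A^1$, and it vanishes in even degrees if $p$ is odd.
- $\beta$ is a derivation of degree 1 with $\beta^2=0$ and $\beta A^0=0$. It is zero if $p=2$.

The cohomology of a space lies in $\mathcal F$. For $p=2$, $\lambda x=Sq^{|x|-1}x$. For odd $p$, $\lambda x=\mathcal P^{(|x|-1)/2}x$ in odd degrees and $\beta$ is the Bockstein.

The $A$-algebra $\overline\Omega(A)$ is generated by symbols $dx$ of degree $|x|-1$, where $d$ is a derivation, $d\lambda x=(dx)^p$ and $d\beta\lambda x=0$. The algebra $\ell(A)$ is generated by symbols $u,\phi(x),q(x),\delta(x)$, subject to the relations listed in [BO05, §7]. The proof of Theorem A does not use the form of these relations.

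Let $GA$ be the free object of $\mathcal F$ on the graded vector space underlying $A$. Then $G^{\bullet+1}A\to A$ is the standard cofibrant resolution, and the derived functors of a functor $F$ are
$$H_m(A;F)=\pi_mF(G^{\bullet+1}A).$$

**Theorem A** ([BO05, Theorem 7.4]). *Let $X$ be simply connected and of finite type, with Bousfield–Kan resolution $X^\bullet$. The Bousfield cohomology spectral sequences of $\Lambda X^\bullet$ and $(\Lambda X^\bullet)_{h\mathbb T}$ converge strongly and have the form*
$$\hat E_2^{-m,t}\cong H_m(H^*X;\overline\Omega)^t\ \Longrightarrow\ H^{t-m}(\Lambda X),$$
$$E_2^{-m,t}\cong H_m(H^*X;\ell)^t\ \Longrightarrow\ H^{t-m}(\Lambda X_{h\mathbb T}).$$

### Previous work

The only proof I know is the original one, to which Levy and Wu [LW] still refer. It proves convergence by studying the Tot tower [BO05, §§2–4]. This requires equivariant fibrant replacement of cosimplicial spaces, nilpotence of the Borel construction, two convergence theorems of Bousfield, finiteness of partial totalizations, and a pro-isomorphism argument for towers of Serre spectral sequences. The $E_2$-terms are then identified using a model structure on simplicial objects of $\mathcal F$.

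### What is new

The contribution is the proof. It uses none of the tools just listed, no convergence theorem for the Bousfield–Kan resolution, and no result proved in [BO05]. The new argument is the combination of counting and periodicity in Steps 2 and 3 below.

Sections 2–4 prove Theorem A. Section 5 is a supplement on collapse. There a dimension bound replaces the explicit calculations of [BO05, §§8, 10].

### Quoted results

We use textbook facts: the Künneth, Thom and Dold–Kan theorems, the Serre spectral sequence, and the Serre–Cartan description of $H^*K(k,n)$. We also use the following two results.

**(EM)** (Eilenberg–Moore [EM]; see [Mc, Ch. 7].) Let $E\to B$ be a fibration and $B'\to B$ a map, with all three spaces simply connected and of finite type. The natural map from the two-sided bar construction
$$\operatorname{Bar}(C^*B',C^*B,C^*E)\to C^*(B'\times_BE)$$
is a quasi-isomorphism.

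Call a space a *GEM* if it is weakly equivalent to $\prod_{n\ge2}K(k,n)^{a_n}$ with all $a_n$ finite.

**(K)** ([BO99] for $p=2$, [O] for odd $p$.) There are natural maps $\overline\Omega(H^*Y)\to H^*\Lambda Y$ and $\ell(H^*Y)\to H^*\Lambda Y_{h\mathbb T}$. They are isomorphisms when $Y$ is a GEM.

The earlier calculation (K) is the origin of the two functors. It is quoted without proof in [BO05] too. We use it only to name the $E_1$-terms, and not to prove convergence.

## 2. Resolutions

An augmented simplicial graded vector space $V_\bullet\to V_{-1}$ is a *resolution* if the complex $\cdots\to V_1\to V_0\to V_{-1}\to0$ is exact. The differential is the alternating sum of the faces.

**Lemma 1** (Dold [D]). *Every functor from graded vector spaces to graded vector spaces, additive or not, preserves resolutions.*

*Proof.* Over a field, a quasi-isomorphism is a chain homotopy equivalence. By Dold–Kan, a resolution is therefore a simplicial homotopy equivalence to a constant object. Any functor applied levelwise preserves simplicial homotopies. ∎

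For a pointed simplicial set $Y$, let $RY=k[Y]/k[*]$. Then $R$ is a monad, $\pi_*RY=\tilde H_*Y$, and
$$RY\simeq\prod_nK(\tilde H_nY,n).\tag{1}$$
Choose a basepoint in $X$. Its Bousfield–Kan resolution [BK] is $X^m=R^{m+1}X$, with $X^{-1}=X$. By (1), $X^m$ is a GEM for every $m\ge0$.

The monad multiplication gives $RX\to RX^\bullet$ an extra codegeneracy. Taking homotopy groups and dualizing shows that
$$H^*X^\bullet\to H^*X\quad\text{is a resolution.}\tag{2}$$

## 3. Convergence

Let $C$ be a contravariant functor from simply connected spaces of finite type to cochain complexes. Let $\mathcal D(C)$ be the direct-sum total complex of
$$\cdots\to C(X^1)\to C(X^0)\to C(X^{-1})\to0,$$
with $C^t(X^m)$ in degree $t-m$. The construction $\mathcal D$ is exact and commutes with increasing unions.

The increasing filtration by $m$ is exhaustive and bounded below, so its spectral sequence converges. This gives the following criterion.

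> $(*)$ If, for every $m\ge-1$, the augmented complex $H^{n+m}C(X^\bullet)$ is exact at position $m$, then $H^n\mathcal D(C)=0$.

Applying $(*)$ to mapping cones shows that $\mathcal D$ preserves natural quasi-isomorphisms. Put
$$\mathcal D_\Lambda=\mathcal D\big(C^*\Lambda(-)\big),\qquad \mathcal D_{\mathbb T}=\mathcal D\big(C^*(\Lambda(-)_{h\mathbb T})\big).$$

### Step 1. The complex $\mathcal D_\Lambda$ is acyclic.

The space $\Lambda Y$ is the pullback of $Y^{[0,1]}\to Y\times Y$ along the diagonal. By (EM), we may replace $C^*\Lambda Y$ by
$$\operatorname{Bar}\big(C^*Y,\ C^*(Y\times Y),\ C^*(Y^{[0,1]})\big).$$
Filter this by bar length. The $j$th quotient has cohomology $(H^*Y)^{\otimes(2j+2)}$ up to a shift, naturally in $Y$. By (2), Lemma 1 and $(*)$, the construction $\mathcal D$ takes each quotient to an acyclic complex. Exactness and passage to the union prove the claim. ∎

Combining the Eilenberg–Moore theorem with cosimplicial resolutions is a known idea; compare Shipley [Sh].

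### Step 2. We have $H^n\mathcal D_{\mathbb T}=0$ for $n<0$.

For $n\ge1$, the Poincaré series of $K(k,n)$ is $f_n=1+z^n+\text{higher terms}$. Expand $\prod_n(1+(f_n-1))^{a_n}$ by the binomial theorem. For $t\ge1$ this gives
$$\dim H^t\Big(\prod_{n\ge1}K(k,n)^{a_n}\Big)\le a_t+c_t\sum a_{n_1}\cdots a_{n_r}.\tag{3}$$
Here $c_t$ depends only on $t$ and $p$. The sum is over the finitely many nonempty sequences with $1\le n_i<t$ and $\sum n_i\le t$.

Put $b_t(m)=\dim H^tX^m$. We claim that, for fixed $t\ge1$,
$$b_t(m)=O(m^{t-1})\quad\text{as }m\to\infty.$$
We have $b_1=0$. For $t\ge2$, (1) and (3) give
$$b_t(m+1)\le b_t(m)+c_t\sum b_{n_1}(m)\cdots b_{n_r}(m).$$
By induction on $t$, each product is $O(m^e)$ with $e=\sum(n_i-1)$. If $r=1$, then $e\le t-2$ because $n_1<t$. If $r\ge2$, then $e\le t-2$ because $\sum n_i\le t$. Summing over $m$ proves the claim.

The functor $\Lambda$ preserves products, and $\Lambda K(k,n)\simeq K(k,n)\times K(k,n-1)$. So $\Lambda X^m$ is a product as in (3), with
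$$a_n=b_n(m-1)+b_{n+1}(m-1)=O(m^n).$$
Hence $\dim H^t\Lambda X^m=O(m^t)$ for every $t\ge0$. The Serre spectral sequence over $B\mathbb T$ then gives
$$\dim H^t\big((\Lambda X^m)_{h\mathbb T}\big)\le\sum_{j\ge0}\dim H^{t-2j}\Lambda X^m=O(m^t).$$

For a simplicial vector space $V$ with normalization $NV$, the Dold–Kan decomposition gives
$$\dim V_m=\sum_j\binom mj\dim N_jV.$$
Thus $\dim V_m=O(m^t)$ forces $N_jV=0$ for $j>t$. In particular,
$$\pi_mH^t\big((\Lambda X^\bullet)_{h\mathbb T}\big)=0\quad\text{for }m>t.$$
For $n<0$, this verifies the hypothesis of $(*)$ at all $m\ge1$. For $m\le0$ the hypothesis holds because $n+m<0$. ∎

### Step 3. The complex $\mathcal D_{\mathbb T}$ is acyclic.

Let $\mathbb T$ rotate the disc $D^2$, and put
$$M(Y)=(\Lambda Y\times D^2)_{h\mathbb T},\qquad \partial M(Y)=(\Lambda Y\times S^1)_{h\mathbb T}\cong E\mathbb T\times\Lambda Y.$$
The projections $M(Y)\to\Lambda Y_{h\mathbb T}$ and $\partial M(Y)\to\Lambda Y$ are natural weak equivalences. So $\mathcal D(C^*M)\simeq\mathcal D_{\mathbb T}$, and $\mathcal D(C^*\partial M)$ is acyclic by Step 1.

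The disc bundle $M(Y)$ is pulled back from the universal one over $B\mathbb T$. Fix a Thom cocycle on the universal bundle. Cup product with its pullback is a quasi-isomorphism
$$C^{*-2}M(Y)\to C^*(M(Y),\partial M(Y)),$$
strictly natural in $Y$. Together with the exact sequence of the pair, it gives
$$H^{n-2}\mathcal D_{\mathbb T}\cong H^n\mathcal D\big(C^*(M,\partial M)\big)\cong H^n\mathcal D_{\mathbb T}$$
for all $n\in\mathbb Z$. By Step 2, all these groups vanish. ∎

### Step 4. Strong convergence.

Let $L$ be $\Lambda$ or $\Lambda(-)_{h\mathbb T}$. Let $T$ be the direct-sum total complex of $N_mC^t(LX^\bullet)$, $m\ge0$, and let $T_m$ consist of the columns $0,\dots,m$. By definition, the Bousfield cohomology spectral sequence is that of this filtration. Indeed, $T_m$ is the dual of the $m$th truncated total complex of [B].

Normalization does not change total cohomology. Steps 1 and 3 therefore say that the augmentation $T\to C^*LX$ is a quasi-isomorphism. Hence
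$$\operatorname{colim}_mH^nT_m\cong H^nLX,\tag{4}$$
and the spectral sequence converges to $H^*LX$, with $E_2^{-m,t}=\pi_mH^t(LX^\bullet)$.

The spaces $LX$ and $LX^m$ have finite type, by the Serre spectral sequence. So each $E_r^{-m,t}$ is finite-dimensional and stabilizes at a finite page. Likewise, the exhaustive filtration of $H^nLX$ is finite. This is strong convergence.

The formulation by pro-isomorphisms follows too. All groups in (4) are finite-dimensional, so $H^nT_m\to H^nLX$ is onto for large $m$, and its kernel dies at a finite later stage. Dually, the map from the constant tower $H_nLX$ to Bousfield's tower is a pro-isomorphism. ∎

*Remark.* We did not need the totalization, but its cohomology agrees with our abutment. We have $\operatorname{holim}\Lambda X^\bullet\simeq\Lambda(X_p^\wedge)$, and $X\to X^\wedge_p$ is a homology isomorphism of simply connected spaces [BK]. By (EM), $\Lambda X\to\operatorname{holim}\Lambda X^\bullet$ is a homology isomorphism. It is the map on homotopy fibres over $B\mathbb T$ induced by $\Lambda X_{h\mathbb T}\to\operatorname{holim}((\Lambda X^\bullet)_{h\mathbb T})$, which is therefore also a homology isomorphism.

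## 4. The $E_2$-terms

The following two lemmas are standard. We include proofs for completeness.

**Lemma 2** (cf. Barr–Beck [BB]). *Let $Q_\bullet\to A$ be a resolution in $\mathcal F$ with every $Q_m$ free. For every functor $F$ from $\mathcal F$ to graded vector spaces, $\pi_*F(Q_\bullet)\cong H_*(A;F)$. The same holds in the category of graded commutative algebras.*

*Proof.* Consider the double complex $F(G^{j+1}Q_m)$. For fixed $j$, the functor $FG^{j+1}$ factors through underlying graded vector spaces. By Lemma 1 we obtain a resolution of $F(G^{j+1}A)$.

For fixed $m$, freeness of $Q_m$ gives $G^{\bullet+1}Q_m\to Q_m$ an extra degeneracy in $\mathcal F$. So we obtain a resolution of $F(Q_m)$. Both sides of the claimed isomorphism thus compute the total homology. ∎

**Lemma 3.** *The cohomology of a GEM is free in $\mathcal F$.*

*Proof.* To an element $g$ of degree at least 2, associate the *string*
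$$\{\lambda^jg:j\ge0\}\quad(p=2),\qquad\{g,\beta g\}\cup\{\lambda^jx,\beta\lambda^jx:j\ge1\}\quad(p\text{ odd}),$$
where $x$ is whichever of $g,\beta g$ has odd degree.

Suppose that an object is free, as a graded commutative algebra, on a disjoint union of strings. Then it is free in $\mathcal F$ on their initial elements $g$. Indeed, any choice of images for these elements extends uniquely to an algebra map commuting with $\lambda$ and $\beta$ on the generators. By the product rules, it commutes with them everywhere.

It remains to divide the Serre–Cartan generators [Se, Ca] of $H^*K(k,n)$, $n\ge2$, into strings. Let $\iota$ be the fundamental class, and let $y$ denote an admissible monomial applied to $\iota$.

For $p=2$, the generators $g$ are $\iota$ and the admissible expressions $Sq^iy$ with $0<i<|y|$. In the latter case $|g|-1\ge2i$. So in both cases $\lambda g=Sq^{|g|-1}g$ is another such generator.

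For odd $p$, the generators come in pairs $g,\beta g$, where $g$ is $\iota$ or an admissible expression $\mathcal P^iy$ with $0<2i<|y|$. Write the odd member as $x=\beta^\epsilon g$. If $g=\mathcal P^iy$, then $|x|-1\ge2pi+\epsilon$, and hence $(|x|-1)/2\ge pi+\epsilon$. If $g=\iota$, then $(|x|-1)/2\ge1$. So $\lambda x$ is admissible and is the first member of another pair.

In each case we have an injective, degree-raising self-map of the set of $g$'s. The elements outside its image begin the required strings. ∎

**Proof of Theorem A.** Section 3 gives strong convergence. Let $F$ be $\overline\Omega$ or $\ell$, according to the choice of $L$. By (2) and Lemma 3, $H^*X^\bullet$ is a resolution of $H^*X$ by free objects. Hence (K) and Lemma 2 give
$$\pi_mH^t(LX^\bullet)\cong\pi_mF(H^*X^\bullet)^t\cong H_m(H^*X;F)^t.\qquad∎$$

## 5. Supplement: the collapse theorems

**Theorem B** ([BO05, Corollary 7.10 and Theorem 9.3]). *Both spectral sequences of Theorem A collapse at $E_2$ in each of the following cases:*

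*(a) $H^*X$ is a polynomial algebra;*

*(b) $p=2$ and $X=S^s$ with $s\ge2$.*

### Proof of (a) for odd $p$

Here $H^*X=\operatorname{Sym}(V)$ with $V$ in even degrees, so $\lambda=\beta=0$. For a graded $k[\beta]/(\beta^2)$-module $U$ in degrees at least 2, let $S(U)\in\mathcal F$ be the free graded commutative algebra on
$$U\oplus\bigoplus_{j\ge1}\big(\lambda^jU^{\rm odd}\oplus\beta\lambda^jU^{\rm odd}\big).$$
The operations are those indicated by the notation, extended by the product rules. Then $S(V)=H^*X$. If $U$ is a free module, then $S(U)$ is free by the string criterion.

Since $\beta$ kills $p$th powers, $\beta\lambda$ obeys the same product rule as $\lambda$. So the algebra $S(U)$, with the operations $\lambda$ and $\beta\lambda$, is a functor of the underlying graded vector space of $U$. The defining relations of $F=\overline\Omega$ and $F=\ell$ involve $\beta$ only through $\beta\lambda$. Hence $F(S(U))$ is also a functor of that vector space.

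Take a free simplicial module resolution $U_\bullet\to V$ in degrees at least 2. By Lemma 1, both $S(U_\bullet)\to H^*X$ and $FS(U_\bullet)\to F(H^*X)$ are resolutions. By Lemma 2, the $E_2$-terms are concentrated in the column $m=0$. ∎

### Reduction to de Rham forms at $p=2$

For a graded commutative algebra $P$, let $\Omega^q(P)$ be the ordinary de Rham forms, graded by $|da|=|a|-1$. Write $Z^q$, $B^q$ and $\mathcal H^q$ for the cycles, boundaries and cohomology. We quote two further facts.

- For polynomial $P$, the rules $a\mapsto a^2$ and $da\mapsto a\,da$ define a natural algebra isomorphism $\Omega^*(P)\to\mathcal H^*(P)$. This is the Cartier isomorphism [Ka, Theorem 7.2].
- For a GEM $Y$, the Serre filtration of $H^*\Lambda Y_{h\mathbb T}$ has as its associated graded the cohomology of $(\overline\Omega(H^*Y)[u],\,ud)$, naturally in $Y$, where $|u|=2$. See [BO99], or [LW, Theorem A] with $n=1$.

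**Lemma 4.** *For a GEM $Y$ with $P=H^*Y$, the groups $H^*\Lambda Y$ and $H^*\Lambda Y_{h\mathbb T}$ have natural filtrations, finite in each degree, with respective associated graded objects*
$$\Omega^*(P)\qquad\text{and}\qquad Z^*(P)\oplus\bigoplus_{j\ge1}u^j\mathcal H^*(P).\tag{5}$$

*Proof.* Let $x_i$ be polynomial generators of $P$. The expression $\rho(a)=(da)^2+d\lambda a$ is additive and satisfies $\rho(ab)=a^2\rho(b)+b^2\rho(a)$. Hence
$$\overline\Omega(P)=P[dx_i]/\big((dx_i)^2+d\lambda x_i\big).$$
Each $d\lambda x_i$ is linear in the $dx_j$. The relations thus have pairwise coprime monic leading terms $(dx_i)^2$, so the square-free monomials form a $P$-basis. Filtering by the number of $d$'s gives $\operatorname{gr}\overline\Omega(P)=\Omega^*(P)$.

By Cartier, $Z^*(P)$ is generated by the elements $a^2$, $a\,da$ and $da$. They lift to the cycles $a^2$, $a\,da+\lambda a$ and $da$ in $\overline\Omega(P)$. So $\operatorname{gr}\ker d=Z^*$. The inclusion $B^*\subseteq\operatorname{gr}\operatorname{im}d$ is then an equality by counting dimensions. Now use (K) and refine the Serre filtration. ∎

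Apply Lemma 4 to $X^\bullet$. The dimensions of the $E_2$-terms are at most those of the homotopy groups of (5) evaluated on $H^*X^\bullet$. The functors (5) depend only on the underlying algebra. By Lemma 2, we may therefore compute these bounds with any resolution of $H^*X$ by polynomial algebras.

**Proof of (a) for $p=2$.** Use the constant resolution. The bounds vanish for $m>0$. ∎

### Proof of (b)

Resolve $H^*S^s=k[x]/(x^2)$ by the simplicial bar construction
$$Q_\bullet=\operatorname{Bar}_\bullet(k[x],k[y],k),\qquad y\mapsto x^2.$$
This is a resolution because $k[x]$ is free over $k[y]$. All functors below are evaluated on $Q_\bullet$. Give $x,dx$ weight 1 and $y,dy$ weight 2. A $q$-form of weight $w$ in simplicial degree $m$ has total degree $ws-q-m$.

The functor $\Omega^*$ preserves tensor products, so
$$\pi_*\Omega^*=\operatorname{Tor}^{\Omega^*(k[y])}_*\big(\Omega^*(k[x]),k\big).$$
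Since $dy\mapsto0$, this has the basis
$$x^a(dx)^b\,[\underbrace{dy|\cdots|dy}_{i}],\qquad a,b\in\{0,1\},\ i\ge0.\tag{6}$$
This element has $(w,q,m)=(2i+a+b,\ i+b,\ i)$ and total degree $w(s-1)+a$. So the Poincaré series of $\hat E_2$ is coefficientwise at most
$$1+(1+z)\sum_{w\ge1}z^{w(s-1)}.\tag{7}$$

For $E_2$, weight zero contributes $k[u]$. Fix a weight $w\ge1$ and put $v=\lfloor w/2\rfloor$. By (6), $\pi_*\Omega^q=0$ unless $q\in\{v,v+1\}$. The Cartier isomorphism doubles weight, so $\mathcal H^q=0$ for $q>v$. Also $Z^q=0$ for $q<0$ and for $q>w$. Use the exact sequences
$$0\to Z^q\to\Omega^q\to B^{q+1}\to0,\qquad0\to B^q\to Z^q\to\mathcal H^q\to0.$$
Descending induction gives $\pi_*Z^q\cong\pi_*\Omega^q$ for $q>v$. For $q\le v$ we have $\pi_mB^q\cong\pi_{m-1}Z^{q-1}$, and ascending induction gives
$$\dim\pi_mZ^q\le\sum_{j\ge0}\dim\pi_{m-j}\mathcal H^{q-j}.\tag{8}$$

*If $w$ is odd,* then $\mathcal H^*=0$. The only contribution is the one class of $\pi_*\Omega^{v+1}$, in total degree $w(s-1)$.

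*If $w=2v$,* then $\pi_*\Omega^{v+1}=0$. By Cartier and (6), $\pi_*\mathcal H^*$ has two classes. They lie at $(q,m)=(q_b,q_b-b)$ for $b=0,1$, with $q_b\le v$. Through (8), class $b$ contributes at most one dimension in each total degree $ws-2q+b$ with $q_b\le q\le v$. Its multiples by $u^j$, $j\ge1$, occupy the degrees $ws-2q+b$ for all integers $q<q_b$. Altogether there is at most one dimension in each degree from $w(s-1)$ upwards, and none below.

The Poincaré series of $E_2$ is thus at most
$$\frac1{1-z^2}+\sum_{w\ge1\text{ odd}}z^{w(s-1)}+\sum_{w\ge2\text{ even}}\frac{z^{w(s-1)}}{1-z}.\tag{9}$$

As in [BO05], we finish by comparing with the known abutments. The mod 2 Poincaré series of $\Lambda S^s$ is $(1+z^s)/(1-z^{s-1})$ [Co], which equals (7). The splitting of Carlsson and Cohen [CC] gives
$$H_*\big((\Lambda S^s)_{h\mathbb T}\big)\cong H_*(B\mathbb T)\oplus\bigoplus_{w\ge1}H_{*-w(s-1)}\big(B(\mathbb Z/w)\big),$$
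whose Poincaré series is (9). By Theorem A, a nonzero differential would make the abutment smaller than these bounds in some degree. So there is none. ∎
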